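\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{Int}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\bn}{\overline\nabla}
\newcommand{\tK}{\widetilde K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A projective approach to free boundary Gauss curvature flows]{A projective approach to free boundary flows by powers of the Gauss curvature}
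\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo, Wei and Zhou proved that the $\alpha$-Gauss curvature flow shrinks every strictly convex free boundary hypersurface in the unit ball to a point of the sphere, and that the limiting shape is a hemisphere when $\alpha>\frac1{n+2}$. We give a short proof of their theorem. A projective map that sends the center of the ball to infinity turns the flow into a Monge--Amp\`ere type equation on a fixed hemisphere. The speed changes only by a factor depending on position and normal, so a single entropy computation covers all exponents. The curvature estimates follow from three scalar maximum principles in the ball.
\end{abstract}

\maketitle

\section{Introduction}

Firey \cite{Firey} proposed motion by Gauss curvature as a description of the wearing of stones. Under the more general flow $\partial_tX=-K^\alpha\nu$, $\alpha>0$, closed strictly convex hypersurfaces of $\R^{n+1}$ shrink to points, by the work of Tso \cite{Tso} and Chow \cite{Chow}. Andrews \cite{And99} showed that the point is round when $n=2$ and $\alpha=1$. For $\alpha>\frac1{n+2}$, convergence of the rescaled flow to a soliton is due to Andrews \cite{And00}, Guan--Ni \cite{GN} and Andrews--Guan--Ni \cite{AGN}, and Brendle--Choi--Daskalopoulos \cite{BCD} proved that the soliton is a sphere. Chen--Huang \cite{CH} carried these results over to space forms.

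For hypersurfaces with boundary, Stahl \cite{StahlA,StahlB} developed the theory of the free boundary mean curvature flow, and Mei--Wang--Weng \cite{MWW} treated the capillary Gauss curvature flow in a half-space. The free boundary problem in the ball was solved, for all the powers above, by Luo--Wei--Zhou \cite{LWZ}. They flatten the sphere conformally, which adds a multiple of the identity to the Weingarten map. Most of their paper is devoted to this perturbation. The purpose of the present paper is to show that it can be avoided.

\subsection{Main result}

Let $\B\subset\R^{n+1}$ be the closed unit ball and let $M^n$ be a compact manifold with nonempty boundary. As in \cite{LWZ}, a \emph{strictly convex free boundary hypersurface} is a smooth embedding of $M$ in $\B$ with the following properties. It meets $\Sph^n$ exactly along $\partial M$, and does so orthogonally. Together with a region of $\Sph^n$ it bounds a convex body. Its principal curvatures, taken with respect to the outward normal $\nu$ of that body, are positive. We consider families $M_t=X(M,t)$ of such hypersurfaces, with bodies $\Omega_t$, that satisfy
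\begin{equation}\label{eq:flow}
\begin{cases}
\partial_tX=-K^\alpha\nu&\text{in }M\times[0,T),\\
|X|=1,\quad\ip X\nu=0&\text{on }\partial M\times[0,T).
\end{cases}
\end{equation}
Standard parabolic theory gives a unique short-time solution, smooth for $t>0$; see \cite[\S2]{StahlA} and \cite[\S1.1]{LWZ}. We let $T$ be the maximal time for which a smooth strictly convex solution exists.

Write $E=e_{n+1}$, $y=(y',y_{n+1})$ and $\Sph^n_+=\{\xi\in\Sph^n:\xi_{n+1}\ge0\}$. The Cayley-type map
\[
F(y)=\frac{(2y',\,|y|^2-1)}{|y+E|^2}
\]
takes $\{y_{n+1}\ge0\}$ conformally onto $\B\setminus\{E\}$, with $F(0)=-E$.

\begin{theorem}[Luo--Wei--Zhou]\label{thm:main}
Let $n\ge2$ and $\alpha>0$, and let $M_0$ be a strictly convex free boundary hypersurface. Then $T<\infty$, the principal curvatures of $M_t$ have a positive lower bound on $[0,T)$, and $M_t$ converges in Hausdorff distance to a point $p\in\Sph^n$ as $t\to T$.

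Suppose also that $\alpha>\frac1{n+2}$, and rotate so that $p=-E$. Dilate $F^{-1}(M_t)$ about the origin so that it encloses, in the half-space, the volume of the unit half-ball. As $t\to T$, these hypersurfaces converge smoothly to $\Sph^n_+$, and their support functions converge to $1$ in $C^\infty(\Sph^n_+)$.
\end{theorem}

\subsection{Discussion of the proof}

The free boundary condition says that the tangent planes along $\partial M_t$ pass through the center of the ball. This is a projective condition. If the center is sent to infinity, these planes become vertical and the Gauss image becomes exactly $\Sph^n_+$. Projective maps multiply the second fundamental form by a scalar, so the new speed is $\psi K^\alpha$, where $\psi$ depends only on position and normal and tends to $1$ at the extinction point.

The support hypersurface does not become flat; it becomes a hyperboloid. This costs nothing in the entropy computation, because the hyperboloid enters only through a term whose sign is favorable by convexity. Consequently there is no need to distinguish $\alpha<1$ from $\alpha\ge1$, and the Minkowski--Reilly inequality and the auxiliary monotone quantity of \cite{LWZ} are not required.

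For the curvature estimates we return to the ball, where the evolution equations are unperturbed. The lower bound for the speed comes from a solution of the linearized equation that has the right sign on the boundary. The inequality for $\sum\kappa_i^{-1}$ that preserves convexity then also gives the scale-invariant $C^2$ estimate. This replaces the eigenvalue perturbation argument of \cite{LWZ}.

Several ingredients are borrowed. The boundary sign of $\sum\kappa_i^{-1}$ and the weight in Tso's estimate are from \cite{LWZ}. The entropy and its use in locating the extinction point are from \cite{Firey,And97,GN,AGN}. Combining a projection with an almost monotone entropy is the strategy of \cite{CH} in space forms. The lower speed bound adapts an argument of Smoczyk \cite{Smoczyk} and Andrews--McCoy--Zheng \cite{AMZ}. For the convex geometry of free boundary hypersurfaces in the ball, see Ghomi--Xiong \cite{GX}. We prove all the estimates for the flow that we use. Apart from short-time existence and classical facts about convex bodies, we quote only parabolic regularity theory (Theorem~\ref{thm:reg}) and the classification of closed solitons (Theorem~\ref{thm:BCD}).

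\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the basic identities, and Section~\ref{sec:chart} introduces the projective coordinates. Contraction to a point is proved in Section~\ref{sec:contraction}. Sections~\ref{sec:entropy} and~\ref{sec:curvature} give the scale-invariant $C^0$ and $C^2$ estimates, and Section~\ref{sec:convergence} identifies the limit.

\section{Boundary identities and evolution equations}\label{sec:prelim}

Starting from a small positive time, we may assume that $X$ is smooth on $M\times[0,T)$. The bodies $\Omega_t$ decrease, since $M_t$ moves inward. Constants $c,C>0$ may depend on the solution but not on $t$, and $f\approx g$ means $cg\le f\le Cg$. Let $A$ be the second fundamental form of $M_t$, with eigenvalues $\kappa_i$ and trace $H$, and put
\[
G=K^\alpha,\qquad \Phi=\sum_i\kappa_i^{-1},\qquad u_z=\ip{X-z}{\nu},\qquad\beta=n\alpha+1.
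\]
The outward conormal of $\partial M_t$ is $\mu=X$.

\begin{lemma}\label{lem:boundary}
Along $\partial M_t$ the conormal is a principal direction. If $\kappa_1$ is its curvature, then
\[
\nabla_\mu u_z=\kappa_1(1-\ip zX),\qquad\nabla_\mu G=G,\qquad\nabla_\mu\Phi<0.
\]
\end{lemma}

\begin{proof}
Differentiating $\ip X\nu=0$ along a vector field $W$ tangent to $\partial M_t$ gives $A(\mu,W)=0$. The formula for $u_z$ follows. Differentiating in time, with $\partial_t\nu=\nabla G$, gives $\nabla_\mu G=G$.

Now differentiate $A(\mu,W)=0$ along $W$, and use $\nabla_W\mu=W$, $\ip{\nabla_WW}\mu=-|W|^2$ and the Codazzi equation. In a principal frame with $e_1=\mu$ we obtain Stahl's identity $\nabla_\mu A_{ii}=\kappa_1-\kappa_i$ for $i\ge2$. Since $\sum_i\kappa_i^{-1}\nabla_\mu A_{ii}=\nabla_\mu\log K=1/\alpha$,
\[
\nabla_\mu\Phi+\frac1{\alpha\kappa_1}
=\sum_{i\ge2}\Big(\frac1{\kappa_1\kappa_i}-\frac1{\kappa_i^2}\Big)\nabla_\mu A_{ii}
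=-\sum_{i\ge2}\frac{(\kappa_1-\kappa_i)^2}{\kappa_1\kappa_i^2}\le0.\qedhere
\]
\end{proof}

In the interior we use $(\nu,t)$ as local coordinates. Let $\sigma$ and $\bn$ be the round metric and its connection. Then
\[
\partial_tu_z=-G,\qquad X-z=\bn u_z+u_z\nu,\qquad G=(\det b)^{-\alpha},
\]
where $b=\bn^2u_z+u_z\sigma$ is a Codazzi tensor with eigenvalues $\kappa_i^{-1}$. Set
\[
\cL=\partial_t-\alpha G\,(b^{-1})^{ij}\bn_i\bn_j.
\]
If $f$ is smooth on $M\times[t_1,t_2]$ and $\nabla_\mu f<0$ on $\partial M\times(t_1,t_2]$, then a maximum of $f$ occurs either at time $t_1$, or at an interior point where $\bn f=0$ and $\cL f\ge0$. We use this repeatedly.

\begin{lemma}\label{lem:evolution}
Along \eqref{eq:flow},
\begin{gather}
\cL G=\alpha G^2H,\qquad\cL u_z=\alpha GHu_z-\beta G,\label{eq:LG}\\
\cL|X|^2=2(n\alpha-1)Gu_0-2\alpha G\Phi,\label{eq:LX}\\
\cL\Phi\le\alpha G(n^2-H\Phi).\label{eq:LPhi}
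\end{gather}
\end{lemma}

\begin{proof}
The identities \eqref{eq:LG} follow from $\partial_tb=-\bn^2G-G\sigma$ and $\bn^2u_z=b-u_z\sigma$. In an orthonormal frame,
\[
\partial_tX=-\bn G-G\nu,\qquad \bn_iX=b_{ik}e_k,\qquad\bn_i\bn_jX=(\bn_kb_{ij})e_k-b_{ij}\nu .
\]
Hence $\cL X=(n\alpha-1)G\nu$, and \eqref{eq:LX} follows. Finally, $(\det b)^{-\alpha}$ is a convex function of $b$, so
\[
\partial_t\Phi=-\overline\Delta G-nG\le\alpha G\,(b^{-1})^{ij}\,\overline\Delta b_{ij}.
\]
Inserting the commutation formula $\overline\Delta b=\bn^2\Phi+nb-\Phi\sigma$ gives \eqref{eq:LPhi}.
\end{proof}

\section{The flow in projective coordinates}\label{sec:chart}

There is a unit vector $a$ such that $\ip xa>0$ on $\Omega_0$. Indeed, $u_0=0$ and $\nabla_\mu u_0>0$ on $\partial M_0$, so $u_0<0$ at some point of $M_0$, and we may take $a=-\nu$ at that point. Fix any such $a$, and choose coordinates in which $a=-E$. Define
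\begin{equation}\label{eq:P}
P(x)=\frac{x-a}{\ip xa},\qquad Q(y)=P^{-1}(y)=a+\frac y{1+y_{n+1}}.
\end{equation}
The map $P$ preserves segments, and takes the half-ball $\B\cap\{\ip xa>0\}$ onto the region
\[
y_{n+1}\ge\phi(y'):=\sqrt{1+|y'|^2}-1.
\]
Rays from the center of the ball go to vertical lines, and the direction toward the center goes to $E$. Thus $D_t=P(\Omega_t)$ is a convex body, bounded by $\Sigma_t=P(M_t)$ and a piece of the hyperboloid $y_{n+1}=\phi(y')$. Let $N$ be the outward normal of $\Sigma_t$ and $\tK$ its Gauss curvature. Let $h(\cdot,t)$ be the support function of $D_t$ restricted to $\Sph^n_+$, and set
\[
Y=\bn h+h\xi,\qquad B=\bn^2h+h\sigma .
\]

\begin{proposition}\label{prop:chart}
The principal curvatures of $\Sigma_t$ are comparable to those of $M_t$ at corresponding points. The map $N$ is a diffeomorphism from $\Sigma_t$ onto $\Sph^n_+$, with inverse $Y$, and
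\begin{equation}\label{eq:D}
D_t=\{y:\ y_{n+1}\ge\phi(y'),\ \ip y\xi\le h(\xi,t)\text{ for all }\xi\in\Sph^n_+\}.
\end{equation}
Moreover $\tK=1/\det B$, and
\begin{equation}\label{eq:scalar}
\begin{cases}
\partial_th=-\psi(Y,\xi)\,(\det B)^{-\alpha}&\text{in }\Sph^n_+,\\
Y_{n+1}=\phi(Y')&\text{on }\partial\Sph^n_+,
\end{cases}
\end{equation}
where $\psi$ is a smooth positive function on $\{y_{n+1}>-1\}\times\Sph^n$ with $\psi(0,\cdot)=1$.
\end{proposition}

\begin{proof}
From \eqref{eq:P},
\[
D^2Q(v,w)=-\frac{v_{n+1}\,dQ(w)+w_{n+1}\,dQ(v)}{1+y_{n+1}}.
\]
If $v,w$ are tangent to $\Sigma_t$, this vector is tangent to $M_t$. Therefore the second fundamental form of $M_t$ is $\lambda$ times that of $\Sigma_t$, where $\lambda=\ip{dQ(N)}\nu>0$. The normal velocities are related by the same factor. If $J$ is the Jacobian of $dQ$ on $N^\perp$, then $K=\lambda^nJ^{-2}\tK$. Hence $\Sigma_t$ moves inward with speed $\psi\tK^\alpha$, where $\psi=\lambda^{n\alpha-1}J^{-2\alpha}$. Both $\lambda$ and $J$ are smooth functions of $(y,N)$, and both equal $1$ at $y=0$ because $dQ_0=\Id$. The curvatures are comparable because $D_t$ stays in the compact set $D_0$.

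In particular $N$ is a local diffeomorphism. It is injective: two points with the same normal would be joined by a segment in $\partial D_t$, and this segment would lie in $\Sigma_t$ because the hyperboloid contains no segments. Along $\partial\Sigma_t$ the vector $E$ is tangent to $\Sigma_t$ and points into it. So $\ip NE$ vanishes on $\partial\Sigma_t$ and, by strict convexity, is positive nearby. Thus $N(\Sigma_t)$ is a compact domain that meets the open upper hemisphere and whose boundary is a nonempty subset of the equator. It must be $\Sph^n_+$. The remaining assertions now follow from the usual formulas for the Gauss map parametrization.
\end{proof}

On the equator, $Y_{n+1}$ is the inward conormal derivative of $h$, while $Y'$ involves only $h$ and its tangential derivatives. The boundary condition in \eqref{eq:scalar} is therefore oblique. The function $-(\det B)^{-\alpha}$ is concave, and it is uniformly elliptic on compact sets of positive definite matrices. So we may apply the Krylov--Evans estimate and its boundary version for concave equations with nonlinear oblique boundary conditions \cite{Dong,Ural}, \cite[Chapter~XIV]{Lieberman}, followed by the Schauder estimates. They give the following.

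\begin{theorem}[Parabolic regularity]\label{thm:reg}
Let $h$ be a smooth solution of \eqref{eq:scalar} on $\Sph^n_+\times[t_1,t_2)$, where $\psi>0$ and $\phi$ are now arbitrary smooth functions. Suppose that $Y$ stays in a compact set $\mathcal K$ and that $\Lambda^{-1}\sigma\le B\le\Lambda\sigma$. Then for $\delta>0$, each space-time derivative of $h$ is bounded on $\Sph^n_+\times[t_1+\delta,t_2)$. The bound depends only on the order of the derivative, on $n,\alpha,\Lambda,\delta,\mathcal K$, and on bounds near $\mathcal K$ for $1/\psi$ and for $\psi$, $\phi$ and their derivatives.
\end{theorem}

\section{Contraction to a boundary point}\label{sec:contraction}

\subsection{Lower bounds for the curvature}

Since $\nabla_\mu G>0$, the spatial minimum of $G$ is attained in the interior. There \eqref{eq:LG} gives $\partial_tG\ge n\alpha G^{2+1/(n\alpha)}$. Comparison with the corresponding ODE shows that
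\begin{equation}\label{eq:Gmin}
G\ge\min_MG(\cdot,0)>0,\qquad T<\infty.
\end{equation}
The next lemma will be used twice, first with $r\equiv1$ and later with $r$ the scale of the solution.

\begin{lemma}\label{lem:radii}
Let $r$ be a positive $C^1$ function on $[0,T)$ such that $G\ge cr^{-n\alpha}$ and $-r'\le Cr^{-n\alpha}$. Then $\Phi/r$ is bounded on $M\times[0,T)$.
\end{lemma}

\begin{proof}
Suppose that the maximum of $\Phi/r$ over $M\times[0,t_1]$ is attained at a positive time. By Lemma~\ref{lem:boundary} it is attained in the interior. There, by \eqref{eq:LPhi} and $-r'\le CG$,
\[
0\le\cL\Phi-\frac{r'}r\Phi\le G\Big(\alpha n^2-\alpha H\Phi+\frac{C\Phi}r\Big).
\]
So either $\Phi\le r$ or $H\le C/r$. In the second case $K\ge cr^{-n}$ gives $\Phi\le nH^{n-1}/K\le Cr$.
\end{proof}

By \eqref{eq:Gmin} we may take $r\equiv1$. Hence there is $\kappa_*\in(0,1]$ such that
\begin{equation}\label{eq:kappa}
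\kappa_i>\kappa_*\qquad\text{on }M\times[0,T).
\end{equation}
For closed hypersurfaces, the following consequence is a lemma of Chou--Wang \cite{CW}. The proof below needs no smoothing of the corner.

\begin{lemma}\label{lem:ball}
The body $\Omega_t$ contains a ball of radius $\frac{\kappa_*}8(\diam\Omega_t)^2$.
\end{lemma}

\begin{proof}
For $z\in\Int\Omega_t$ consider $f=u_z-\frac{\kappa_*}2|X-z|^2$ on $M_t$. Its gradient is $(A-\kappa_*)(X-z)^\top$. On the boundary, $\nabla_\mu f=(\kappa_1-\kappa_*)(1-\ip zX)>0$. The minimum of $f$ is therefore attained at an interior point where $(X-z)^\top=0$. There $u_z=|X-z|\le2$, so $f\ge0$. By continuity, $f\ge0$ on $M_t$ for every $z\in\Omega_t$.

Let $z_1,z_2\in\Omega_t$ realize the diameter $\ell$, and let $z$ be their midpoint. On $M_t$,
\[
|X-z|\ge u_z=\tfrac12(u_{z_1}+u_{z_2})\ge\tfrac{\kappa_*}4\big(|X-z_1|^2+|X-z_2|^2\big)\ge\tfrac{\kappa_*}8\ell^2 .
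\]
The distance from $z$ to the sphere is $1-|z|\ge\frac12(1-|z|^2)\ge\frac18\ell^2$.
\end{proof}

\subsection{An upper bound for the speed}

\begin{lemma}\label{lem:Tso}
If $\Omega_{t_1}$ contains a ball of radius $2\eps$, then $G(\cdot,t_1)\le C\eps^{-\beta}\diam\Omega_{t_1}$, with $C$ independent of $\eps$ and $t_1$.
\end{lemma}

\begin{proof}
Let $z$ be the center of the ball, so that $\eps\le u_z-\eps\le2$ on $M\times[0,t_1]$. Following \cite{Tso,LWZ}, put
\[
f=\log G-\log(u_z-\eps)-|X|^2.
\]
Lemma~\ref{lem:boundary} gives $\nabla_\mu f\le1-2<0$. At an interior maximum with $t>0$ we have, in a principal frame,
\[
\bn_i\log G=\frac{\ip{X-z}{e_i}}{u_z-\eps}+\frac{2\ip X{e_i}}{\kappa_i}.
\]
Using this and \eqref{eq:LG}, and then \eqref{eq:LX} and \eqref{eq:kappa}, we find
\begin{align*}
0\le\cL f&=\frac{G(\beta-\alpha\eps H)}{u_z-\eps}-\cL|X|^2
+4\alpha G\sum_i\Big(\frac{\ip{X-z}{e_i}\ip X{e_i}}{u_z-\eps}+\frac{\ip X{e_i}^2}{\kappa_i}\Big)\\
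&\le\frac{G\,(C-\alpha\eps H)}{u_z-\eps}.
\end{align*}
Thus $G\le(H/n)^{n\alpha}\le C\eps^{-n\alpha}$ at this point, and so $e^f\le C\eps^{-\beta}$. The last bound also holds at $t=0$, hence everywhere. It remains to note that $u_z\le\diam\Omega_{t_1}$ at time $t_1$.
\end{proof}

\subsection{The extinction point}

\begin{proposition}\label{prop:point}
As $t\to T$, the bodies $\Omega_t$ shrink to a point $p\in\Sph^n$.
\end{proposition}

\begin{proof}
Suppose that $\diam\Omega_t$ does not tend to zero. Lemmas~\ref{lem:ball} and~\ref{lem:Tso} then bound $G$, and \eqref{eq:kappa} gives $\kappa_i\approx1$. By Proposition~\ref{prop:chart} and Theorem~\ref{thm:reg}, $h$ extends smoothly to $t=T$, with $B>0$. The hypersurface $Y(\Sph^n_+,T)$ is the graph of a concave function. It is vertical along its boundary, where that function agrees with the strictly convex function $\phi$. Its image under $Q$ is therefore again a strictly convex free boundary hypersurface. Short-time existence now continues the flow beyond $T$, a contradiction.

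The nested bodies $\Omega_t$ thus converge to a single point. It lies on $\Sph^n$ because each of them meets $\Sph^n$.
\end{proof}

Together with \eqref{eq:Gmin} and \eqref{eq:kappa}, this proves the first part of Theorem~\ref{thm:main}.

\section{Entropy and bounds for the support function}\label{sec:entropy}

From now on $\alpha>\frac1{n+2}$. We move the initial time forward so that $\ip xp>0$ on $\Omega_0$, and use the coordinates of Section~\ref{sec:chart} with $a=p=-E$. The bodies $D_t\subset\{y_{n+1}\ge0\}$ then shrink to the origin. Since $0\in D_t$ and $\partial_th<0$, we have $h>0$. Put
\[
d(t)=\diam D_t,\qquad V(t)=|D_t|,\qquad\rho(t)=(T-t)^{1/\beta}.
\]
The map $P$ is bi-Lipschitz on $\Omega_0$. Proposition~\ref{prop:chart} and Lemma~\ref{lem:ball} therefore give
\begin{equation}\label{eq:small}
\psi\approx1,\qquad|\psi-1|\le Cd,\qquad d\le CV^\gamma,\quad\text{where }\gamma=\tfrac1{2n+2}.
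\end{equation}

\subsection{Almost monotonicity}

Let $q=1-\frac1\alpha$, so that $q>-(n+1)$. For a positive function $f$ on $\Sph^n_+$, let
\[
\cM(f)=\Big(\frac1{|\Sph^n_+|}\int_{\Sph^n_+}f^q\,d\sigma\Big)^{1/q},
\]
interpreted as the geometric mean when $q=0$. Write $h_z=h-\ip z\xi$ and define
\[
\cE(t,z)=\log\cM(h_z(\cdot,t))-\frac1{n+1}\log V(t).
\]
This quantity is unchanged if $D_t$ and $z$ are dilated together.

\begin{proposition}\label{prop:mono}
There is $C_0$ such that $\cE(t,z)+C_0V(t)^\gamma$ is nonincreasing on $[0,t_1]$, for all $t_1<T$ and $z\in\Int D_{t_1}$.
\end{proposition}

\begin{proof}
Set $g=\tK^\alpha/h_z$ and $dv=h_z\tK^{-1}d\sigma$. Then $h_z^q\,d\sigma=g^{1/\alpha}dv$ and $-V'=\int\psi g\,dv$. Hence
\begin{equation}\label{eq:dE}
\partial_t\cE=-\frac{\int\psi g^{1+1/\alpha}\,dv}{\int g^{1/\alpha}\,dv}+\frac{\int\psi g\,dv}{(n+1)V}.
\end{equation}
The integral of $\ip{y-z}N$ over the whole of $\partial D_t$ is $(n+1)V$, and the integrand is nonnegative by convexity. Discarding the face on the hyperboloid gives $\int dv\le(n+1)V$. With Chebyshev's integral inequality, this yields
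\begin{equation}\label{eq:cheb}
\frac{\int g^{1+1/\alpha}\,dv}{\int g^{1/\alpha}\,dv}\ge\frac{\int g\,dv}{\int dv}\ge\frac{\int g\,dv}{(n+1)V}.
\end{equation}
The first inequality is strict unless $g$ is constant. By \eqref{eq:small} we conclude that
\[
\partial_t\cE\le\Big(1-\frac{\min\psi}{\max\psi}\Big)\frac{-V'}{(n+1)V}\le-CV^{\gamma-1}V'.\qedhere
\]
\end{proof}

\subsection{The scale of the solution}

Define $\cE^*(t)=\sup\{\cE(t,z):z\in\Int D_t\}$.

\begin{lemma}\label{lem:scale}
The function $\cE^*$ is bounded, and $D_t$ contains a ball of radius $cd$. Moreover $d\approx\rho$ and $G\le C\rho^{-n\alpha}$.
\end{lemma}

\begin{proof}
For $z\in\Int D_t$ we have $h_z(\cdot,0)\le d(0)$, so Proposition~\ref{prop:mono} gives $\cE^*(t)\le C$.

By John's theorem \cite{John}, $D_t$ contains an ellipsoid whose dilation by $n+1$ about its center contains $D_t$. Let $z$ be the center and $a_1\le\dots\le a_{n+1}$ the semi-axes, and let $\zeta_i$ be the components of $\xi$ along the axes. Take the weights
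\[
\theta_1=\dots=\theta_n=\frac{1-\eps}{n+1},\qquad\theta_{n+1}=\frac{1-\eps}{n+1}+\eps,
\]
whose sum is $1$. Since $q>-(n+1)$, we can fix $\eps>0$ so that $q\theta_i>-1$ for all $i$. Then $\cM(\prod|\zeta_i|^{\theta_i})$ is a positive constant. It does not depend on the axes, because the function is even. Now
\[
h_z\ge\max_ia_i|\zeta_i|\ge\prod_i(a_i|\zeta_i|)^{\theta_i},\qquad V\le Ca_1\cdots a_{n+1},
\]
and therefore
\[
\cE^*(t)\ge\eps\log\frac{a_{n+1}}{(a_1\cdots a_{n+1})^{1/(n+1)}}-C\ge\frac\eps{n+1}\log\frac{a_{n+1}}{a_1}-C.
\]
So $\cE^*$ is bounded below, and $a_1\ge ca_{n+1}\ge cd$. Lemma~\ref{lem:Tso} now gives $G\le Cd^{-n\alpha}$.

To compare $d$ with $\rho$, let $w=\int_{\Sph^n_+}h\,d\sigma$. The body $D_t$ contains $0$ and a point $y$ with $|y|\ge d/2$ and $y_{n+1}\ge0$. Thus $\max\{0,\ip y\xi\}\le h\le d$, and $w\approx d$. Also $-w'\approx\int\tK^\alpha d\sigma$. This integral is at most $Cd^{-n\alpha}$ by the bound for $G$. It is at least $cd^{-n\alpha}$ by Jensen's inequality, since $\int\tK^{-1}d\sigma=|\Sigma_t|\le Cd^n$. Hence $-(w^\beta)'\approx1$, and integrating up to $T$ gives $w\approx\rho$.
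\end{proof}

\subsection{A lower bound for the support function}

We need a half-space form of the fact that the entropy is maximized away from the boundary; compare \cite[Lemma~2.3]{GN} and \cite[Lemma~2.5]{AGN}.

\begin{lemma}\label{lem:static}
Let $D\subset\{y_{n+1}\ge0\}$ be a convex body that contains $0$ and contains $(y',0)$ whenever it contains $y$. Let $k$ be its support function on $\Sph^n_+$, and put $k_z=k-\ip z\xi$. If $\cM(k_z)\le\cM(k+\delta)$ for all $z\in\Int D$ and all $\delta>0$, then $k>0$.
\end{lemma}

\begin{proof}
Let $U$ be the relative interior of the base $D\cap\{y_{n+1}=0\}$. For $z\in U$ we have $k_z>0$ on $\Sph^n_+$, so it suffices to show that $0\in U$. Suppose not.

The cone $\mathcal C$ of horizontal vectors $v$ with $\ip vy\ge0$ for all $y\in D$ meets $U$. Otherwise, separation gives a horizontal $e\ne0$ with $\ip ey\ge\ip ev$ for all $y\in D$ and $v\in\mathcal C$. Taking $v=0$ shows that $e\in\mathcal C$, and then $y=0$, $v=e$ gives a contradiction. Fix $v\in\mathcal C\cap U$, and note that $v\neq0$.

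Let $\varphi(s)=s^q/q$, or $\varphi(s)=\log s$ if $q=0$. This function is concave, with $\varphi'(s)=s^{-1/\alpha}$. Put $I(z)=\int\varphi(k_z)\,d\sigma$. Letting $\delta\downarrow0$ in the hypothesis and using continuity in $z$, we get $I(sv)\le I(0)$ for $0<s\le1$. In particular $I(0)$ is finite. On the other hand, concavity and monotone convergence give
\[
\lim_{s\downarrow0}\frac{I(sv)-I(0)}s
=\int_{\Sph^n_+\cap\{\ip v\xi>0\}}\ip v\xi\Big(k(R\xi)^{-1/\alpha}-k(\xi)^{-1/\alpha}\Big)d\sigma,
\]
where $R$ is the reflection in $v^\perp$. On the region of integration $k(\xi)\ge\min k_v>0$, and $k(R\xi)\le k(\xi)$ because $v\in\mathcal C$. The last inequality is strict near $\xi=v/|v|$, since $k(-v/|v|)=0$. The limit is therefore positive, possibly infinite. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:C0}
The entropy $\cE(t,0)$ has a finite limit as $t\to T$, and $h\approx\rho$.
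\end{proposition}

\begin{proof}
Let $\cE_\infty=\limsup_{t\to T}\cE^*(t)$. Choose $t_j\to T$ and $z_j\in\Int D_{t_j}$ with $\cE(t_j,z_j)\to\cE_\infty$. Then $z_j\to0$. Applying Proposition~\ref{prop:mono} on $[t,t_j]$ and letting $j\to\infty$, we obtain
\[
\cE_\infty-C_0V(t)^\gamma\le\cE(t,0)\le\cE^*(t).
\]
Hence both $\cE(t,0)$ and $\cE^*(t)$ converge to $\cE_\infty$.

We already know that $h\le d\le C\rho$. For the lower bound, let $t_j\to T$ be arbitrary and put $\rho_j=\rho(t_j)$. By Lemma~\ref{lem:scale}, a subsequence of $\rho_j^{-1}D_{t_j}$ converges to a convex body $D$ with nonempty interior. Then $\rho_j^{-1}h(\cdot,t_j)$ converges uniformly to its support function $k$. By \eqref{eq:D} and $\phi(y')=O(|y'|^2)$, the body $D$ contains $(y',0)$ whenever it contains $y$. If $z\in\Int D$, then $\rho_jz\in\Int D_{t_j}$ for large $j$, and
\[
\cE(t_j,\rho_jz)\le\cE^*(t_j)=\cE(t_j,0)+o(1).
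\]
It follows that $\cM(k_z)\le\cM(k+\delta)$ for every $\delta>0$. Lemma~\ref{lem:static} gives $k>0$. As the sequence was arbitrary, $h\ge c\rho$.
\end{proof}

\section{Curvature estimates}\label{sec:curvature}

\begin{lemma}\label{lem:lower}
We have $G\ge c\rho^{-n\alpha}$.
\end{lemma}

\begin{proof}
For $t_1<T$ and $z\in\Omega_{t_1}$, let
\[
f=u_z+\beta(t-t_1)G.
\]
Then $f\ge0$ at time $t_1$, and $\cL f=\alpha GHf$ by \eqref{eq:LG}. Lemma~\ref{lem:boundary} gives $\nabla_\mu f>0$ on the boundary for $t>t_1$. By the minimum principle $f$ stays nonnegative, that is,
\begin{equation}\label{eq:Smoczyk}
\beta(t-t_1)G\ge\ip{z-X}\nu\qquad\text{for }t\ge t_1.
\end{equation}

Let $L>1$ be a constant to be chosen. For $t$ near $T$, write $\rho=\rho(t)$ and define $t_1$ by $\rho(t_1)=L\rho$. Given a point $X=Q(Y(\xi,t))$ of $M_t$, take $z=Q(Y(\xi,t_1))$. We have $Q(y)=p+y+O(|y|^2)$ and $\nu=\xi+O(\rho)$. Proposition~\ref{prop:C0} therefore gives
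\[
\ip{z-X}\nu\ge h(\xi,t_1)-h(\xi,t)-CL^2\rho^2\ge(cL-C-CL^2\rho)\rho,
\]
with $c,C$ independent of $L$. Fix $L$ with $cL\ge C+2$. The right side is then at least $\rho$ for $t$ near $T$. Since $t-t_1\le L^\beta\rho^\beta$, \eqref{eq:Smoczyk} proves the lemma for such $t$. Earlier times are covered by \eqref{eq:Gmin}.
\end{proof}

\begin{corollary}\label{cor:C2}
We have $c\rho\,\sigma\le B\le C\rho\,\sigma$.
\end{corollary}

\begin{proof}
Since $-\rho'=\rho^{-n\alpha}/\beta$, Lemma~\ref{lem:radii} applies with $r=\rho$ and gives $\Phi\le C\rho$. By Lemma~\ref{lem:scale}, $\kappa_i\le K\Phi^{n-1}\le C/\rho$. Thus $\kappa_i\approx1/\rho$, and Proposition~\ref{prop:chart} transfers this to $\Sigma_t$.
\end{proof}

\section{Convergence to the hemisphere}\label{sec:convergence}

\begin{theorem}[Brendle--Choi--Daskalopoulos \cite{BCD}]\label{thm:BCD}
If $n\ge2$ and $\alpha>\frac1{n+2}$, then every smooth closed strictly convex hypersurface in $\R^{n+1}$ satisfying $K^\alpha=\ip X\nu$ is a round sphere.
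\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the second part remains. Let $t_j\to T$, put $\rho_j=\rho(t_j)$, and define
\[
h_j(\xi,\tau)=\rho_j^{-1}h(\xi,T+\rho_j^\beta\tau),\qquad-3\le\tau\le-\tfrac12.
\]
The time $\tau=-1$ corresponds to $t_j$. The function $h_j$ solves \eqref{eq:scalar} with $\psi$ and $\phi$ replaced by $\psi(\rho_jy,\xi)$ and $\rho_j^{-1}\phi(\rho_jy')$. These converge smoothly on compact sets to $1$ and $0$. By Proposition~\ref{prop:C0}, Corollary~\ref{cor:C2} and Theorem~\ref{thm:reg}, a subsequence of $h_j$ converges smoothly on $\Sph^n_+\times[-2,-\frac12]$. The limit $h_\infty$ is positive, has $B>0$, and has zero conormal derivative on the equator.

The formulas \eqref{eq:dE} and \eqref{eq:cheb} with $z=0$ pass to the limit, where $\psi\equiv1$. By Proposition~\ref{prop:C0}, the entropy of the limit is constant in $\tau$. Equality must therefore hold in \eqref{eq:cheb}, so $g$ is constant in space. At $\tau=-1$ this means that
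\begin{equation}\label{eq:soliton}
\det(\bn^2h_\infty+h_\infty\sigma)^{-\alpha}=c_\infty h_\infty
\end{equation}
for some constant $c_\infty>0$. Because of the Neumann condition, the even extension of $h_\infty(\cdot,-1)$ to $\Sph^n$ is $C^{2,1}$. It solves the elliptic equation \eqref{eq:soliton}, so it is smooth by Schauder theory. After a dilation, Theorem~\ref{thm:BCD} shows that it is the support function of a round sphere. The left side of \eqref{eq:soliton} is then constant, and so $h_\infty(\cdot,-1)$ equals a constant $r_\infty>0$. In other words, $\rho_j^{-1}Y(\xi,t_j)\to r_\infty\xi$ smoothly.

It remains to pass to the conformal coordinates of the theorem. The map $\Psi=F^{-1}\circ Q$ is smooth near $0$, with $\Psi(0)=0$ and $d\Psi_0=\frac12\Id$. Hence $\rho_j^{-1}\Psi(\rho_jy)\to y/2$ smoothly on compact sets. The embeddings $\rho_j^{-1}\Psi(Y(\cdot,t_j))$ of $\rho_j^{-1}F^{-1}(M_{t_j})$ thus converge smoothly to $\frac12r_\infty\xi$, and the enclosed volumes converge to that of the corresponding half-ball. After normalizing the volume, the limit is $\xi$ itself, whatever the sequence. So the volume-normalized embeddings $Z_t:\Sph^n_+\to\R^{n+1}$ converge smoothly to the inclusion as $t\to T$.

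Their Gauss maps $N_t$ converge smoothly to the identity, and send the equator into itself because $F$ is conformal. For $t$ near $T$ they are therefore diffeomorphisms of $\Sph^n_+$, and the support functions $\ip{Z_t}{N_t}\circ N_t^{-1}$ converge smoothly to $1$.
\end{proof}

\end{document}
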